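\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\title{How much could the Bagsik financial oscillator earn?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the largest return of the Bagsik oscillator over all strategies when delivery times are random, and extend the answer to networks of banks. Any randomness raises the growth exponent above that of Piotrowski and S\l adkowski. Dividing the bonds among $K$ deliveries over a horizon $N$ collects this return up to a logarithmic loss of order $N^2/K$, and this order is optimal for $K\le N^2$. With their rates, horizon and mean delivery time, exponential delays allow a profit about $1.2\times10^6$ times that of their best example.
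\end{abstract}

\section{Introduction}
In Ref.~\cite{PS} Piotrowski and S\l adkowski analyze the slow bond oscillator ($sbO$) of Przystawa and Wolf \cite{PW}. An arbitrageur pledges a bond at a cheap bank, deposits the loan at a generous one, and carries the new bond back. If the logarithmic rates differ by $R$ over the whole period, then $N$ equal cycles give the logarithmic return $(N+1)R/2$. By arguing that $R=1.93$ was available in Poland in 1990, they obtain a profit about $45\,000$ times that for $R=0.3$. Their calculation concerns a prescribed algorithm with undivided capital and prescribed delivery times.

We optimize over all algorithms. For a constant delivery time $sbO$ turns out to be optimal. Among all delivery laws with the same mean, however, the constant one is the worst. Theorem~\ref{t1} gives the formula that replaces $(N+1)R/2$. Theorem~\ref{t2} shows how many deliveries are needed to turn this mean profit into a logarithmic return. Theorem~\ref{t3} treats networks of banks with fees, with sharp error terms. For comparison we keep the data of Ref.~\cite{PS}.

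Repeated pledging is now studied under the name of looping. Baude, Danos and El Khalloufi \cite{BDK} optimize it over several markets as a static problem, without delivery times. Several of our tools come from other fields. The local growth rate solves the Euler--Lotka equation of renewal theory \cite{F}, and exact asymptotics for time-independent renewal rewards are given in Ref.~\cite{Chi}. Integrals of a Perron root, and corrections to them, govern slowly varying linear systems without control or delays \cite{BLSS,MSS}. The time-independent control problem belongs to risk-sensitive control \cite{HM,AB}. The logarithmic criterion is Kelly's \cite{Ke}, and it is known that diversification moves typical growth towards mean growth \cite{MMZ}. Our division rule is a relative of particle splitting \cite{AV}, for which a quadratic amount of work is known to suffice under mixing assumptions \cite{CDG}. Here capital cannot be resampled or recalled from a journey, and our converse covers every adaptive strategy.

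\section{Logarithmic rates and delivery times}
Time is continuous and the arbitrage closes at a moment $N\in\mathbb N$. We measure capital by the amount it pays at that moment. Bank $A$ lends at the logarithmic rate $R_A(t,N)$ and bank $B$ accepts deposits at the rate $R_B(t,N)$. A pledged bond repays the loan that it secures. Hence pledging $x$ at the moment $t$ and depositing the loan replaces $x$ by
\[
xe^{g(t)},\qquad g(t)=R_B(t,N)-R_A(t,N).
\]
The new bond has to be delivered to $A$ before it can be used again.

It is convenient to describe a general market at once. It has finitely many \emph{places} and \emph{routes}, with at least one route leaving each place. A route $e$ has an origin $o(e)$, a bounded gain $g_e(t)=G_e(t/N)$, and a joint law of its delivery time $\tau_e$ and destination $J_e$. We assume that $\tau_e>0$ and that $\E e^{c\tau_e}<\infty$ for some $c>0$.

A \emph{trip} at a moment $t<N$ replaces an amount $x$ on hand at $o(e)$ by a parcel $xe^{g_e(t)}$, which reaches $J_e$ at the moment $t+\tau_e$. The outcomes of different trips are drawn independently. Capital on hand may be divided, merged or left idle. At the moment $N$ everything is redeemed, including parcels in transit. This is the closing warranty of Ref.~\cite{PS}.

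A strategy is an almost surely finite sequence of trips in chronological order, each chosen on the basis of the outcomes of earlier ones. Our upper bounds hold even if the outcomes of trips still under way are known. Our algorithms never use such knowledge. Let $W$ be the final capital and let $V_i(t)$ be the supremum of $\E W$ for a unit placed at $i$ at the moment $t$.

The number $V_i(0)$ is also the supremum of the amounts that can be secured with probability arbitrarily close to one. No larger amount can be so secured, because $W\ge0$. Conversely, one may run many independent copies of a strategy on equal shares of the capital and apply the law of large numbers.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend on the routes and on the functions $G_e$, but not on $N$.

We shall estimate $V$ by assigning prices to capital. For bounded positive measurable functions $\Phi_i$ on $[0,\infty)$ put
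\begin{equation}\label{xi}
\xi_e(t)=e^{g_e(t)}\frac{\Phi_{J_e}(t+\tau_e)}{\Phi_{o(e)}(t)},
\qquad
Y(t)=\sum_p x_p\,\Phi_{i_p}(t+r_p).
\end{equation}
The sum runs over all parcels, with amounts $x_p$, destinations $i_p$ and remaining delivery times $r_p$. Capital on hand has $r_p=0$. A trip that uses the fraction $w\in[0,1]$ of $Y$ multiplies $Y$ by $1+w(\xi_e-1)$.

\begin{lemma}\label{l1}
Let $\varepsilon_0,\dots,\varepsilon_{N-1}\ge0$ have the sum $\Sigma$. If $\Sigma>0$, assume that $\beta^{-1}e^{-\beta\tau_e}\le\xi_e(t)\le\beta$ for some $\beta\ge1$, all $e$ and all $t<N$. The following hold with $C$ depending only on $\beta$ and the delivery laws.

(a) Suppose that the $\Phi_i$ are nonincreasing and at least $1$, and that $\E\xi_e(t)\le1+\varepsilon_{\lfloor t\rfloor}$ for all $e$ and $t<N$. Then for every strategy the conditional mean of $W$, given the trips made before $t$, is at most $e^{C\Sigma}Y(t-)$. In particular $V_i(t)\le e^{C\Sigma}\Phi_i(t)$.

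(b) Suppose that $\Phi_i\le1$ on $[N,\infty)$, and that for every $i$ and $t<N$ some route from $i$ has $\E\xi_e(t)\ge1-\varepsilon_{\lfloor t\rfloor}$. Then $V_i(t)\ge e^{-C\Sigma}\Phi_i(t)$.
\end{lemma}

\noindent\emph{Proof.} First let $\Sigma=0$. In (a), $Y$ does not increase between trips and is a nonnegative supermartingale along them. Since $W\le Y(N)$, Fatou's lemma gives the claim.

In (b), send the undivided capital along the indicated route as soon as it arrives. Then $Y$ is a submartingale whose final value is at most $W$. The number $n$ of trips satisfies
\[
\Prob(n>k)\le e^{\theta N}\bigl(\max_e\E e^{-\theta\tau_e}\bigr)^k
\quad\mbox{for every }\theta>0.
\]
Thus $n$ has all exponential moments. The submartingale is dominated by a multiple of $e^{Cn}$, so optional stopping applies.

For $\Sigma>0$ choose $\ell\in(0,1]$ with $\beta\,\Prob(\tau_e\le\ell)\le\frac12$ for all $e$. Then $\E[\xi_e;\tau_e\le\ell]\le\frac12$ and $\E[\xi_e;\tau_e>\ell]\ge c_0$ for some $c_0\in(0,\frac12]$. Put
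\[
D(t)=\frac1{c_0\ell}\sum_m\varepsilon_m\,\bigl|[m,m+2]\cap[t,\infty)\bigr|.
\]
This function is nonincreasing, lies in $[0,C\Sigma]$, and satisfies $D(t)-D(t+\ell)\ge\varepsilon/c_0$, where $\varepsilon=\varepsilon_{\lfloor t\rfloor}$. In (a) replace $\Phi$ by $\Phi e^D$. The new mean of $\xi_e$ is at most $\frac12+(\frac12+\varepsilon)e^{-2\varepsilon}\le1$. In (b) replace $\Phi$ by $\Phi e^{-D}$. The new mean is at least $1-\varepsilon+c_0(e^{\varepsilon/c_0}-1)\ge1$. The first case now applies. \hfill$\Box$

\section{The random bond oscillator}
In Sections 3--5 there is one place and one route, with $\E\tau=1$. We assume that $G\in C^2[0,1]$ is nonincreasing, positive on $[0,1)$, and zero at $1$. We write $R=G(0)$ and set $g=0$ after $N$. The uniform rates of Ref.~\cite{PS} correspond to $G(s)=R(1-s)$. Consider the following algorithm ($rbO$).
\begin{description}
\item[moment $T_0=0$:] {\it The arbitrageur pledges his unit of capital at $A$, deposits the loan at $B$, and sends the new bond to $A$.}
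\item[moment $T_k=\tau_1+\dots+\tau_k$:] {\it The latest bond arrives. If $T_k<N$, he repeats the operation with the whole of it.}
\end{description}
Started at $t$, it has the mean result $\Phi(t)=\E\exp\sum_{k\ge0}g(t+T_k)$. This function is nonincreasing, at least $1$, and gives $\E\xi=1$. By Lemma~\ref{l1}(a),
\begin{equation}\label{V}
V(t)=\E\exp\sum_{k\ge0}g(t+T_k).
\end{equation}
For $\tau\equiv1$ this proves that $sbO$ is optimal.

To evaluate (\ref{V}), let $L(a)=\E e^{-a\tau}$ and define $\alpha$ and $b$ by
\begin{equation}\label{alpha}
L(\alpha(s))=e^{-G(s)},\qquad b(s)=-\tfrac12\ln\bigl(-L'(\alpha(s))\bigr).
\end{equation}
Both are nonincreasing $C^2$ functions on $[0,1]$ that vanish at $1$. Extended by zero, they are Lipschitz on $[0,\infty)$. We try the price $e^{\varphi}$ of WKB form,
\[
\varphi(t)=N\int_{t/N}^\infty\alpha(s)\,ds+b(t/N).
\]
Fix $t=sN<N$ and evaluate $\alpha$, $b$ and their derivatives at $s$. Write $\varphi(t+\tau)-\varphi(t)=-\alpha\tau+\Delta$. We always have $|\Delta|\le C(\tau+\tau^2)/N$. If $t+\tau\le N$, Taylor's formula gives
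\[
\Delta=\frac{b'\tau-\alpha'\tau^2/2}{N}+O\Bigl(\frac{\tau^2+\tau^3}{N^2}\Bigr).
\]
Both $-\alpha\tau$ and $-\alpha\tau+\Delta$ are nonpositive, so
$|e^{-\alpha\tau+\Delta}-e^{-\alpha\tau}(1+\Delta)|\le\Delta^2/2$.
The term of order $1/N$ in $\E\xi$ vanishes, because by (\ref{alpha})
\[
\E\bigl[e^{-\alpha\tau}(b'\tau-\alpha'\tau^2/2)\bigr]
=-b'L'(\alpha)-\tfrac12\alpha'L''(\alpha)=0.
\]
Consequently, for $t\in[m,m+1)$,
\[
|\E\xi(t)-1|\le\varepsilon_m:=\frac C{N^2}+\frac CN\,\E[\tau+\tau^2;\ \tau>N-m-1].
\]
These numbers sum to $O(1/N)$, and $e^{-C\tau}\le\xi\le e^R$. The two parts of Lemma~\ref{l1} give $\ln V(t)=\varphi(t)+O(1/N)$. Finally, if $\tau$ is not constant, Jensen's inequality gives $L(a)>e^{-a}$ for $a>0$. We have proved the following.

\begin{theorem}\label{t1}
The algorithm $rbO$ maximizes $\E W$ over all strategies, and
\begin{equation}\label{main}
\ln V(0)=N\int_0^1\alpha(s)\,ds-\frac12\ln\E\bigl[\tau e^{-\alpha(0)\tau}\bigr]+O(1/N).
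\end{equation}
If $\tau\equiv1$ then $\alpha=G$. Otherwise $\alpha>G$ on $[0,1)$, so $V(0)$ exceeds the result of $sbO$ by a factor exponential in $N$.
\end{theorem}

For uniform rates and $\tau\equiv1$, the first two terms of (\ref{main}) equal $(N+1)R/2$. For exponential $\tau$ we have $\alpha=e^G-1$, and $T_1,T_2,\dots$ form a Poisson process. Campbell's formula $\E\exp\sum_{k\ge1}g(T_k)=\exp\int(e^g-1)\,dt$ \cite{Ki} shows that the error term again vanishes.

These two cases are extreme for every $N$. For uniform rates,
\begin{equation}\label{sand}
\frac{N+1}2R\ \le\ \ln V(0)\ \le\ R+N\Bigl(\frac{e^R-1}R-1\Bigr).
\end{equation}
The left inequality holds for all laws. The right one holds whenever $\E[\tau-x\mid\tau>x]\le1$ for all $x\geq0$ with $\Prob(\tau>x)>0$, that is, when a parcel under way is never expected to take longer than a fresh one.

Indeed, $g(t)=R(1-t/N)^+$ is convex, so $\exp\sum_{k\le n}g(T_k)$ is convex in each $\tau_j$. Jensen's inequality and $n\to\infty$ give the left bound. Under the stated condition, $m(x)=\E(\tau-x)^+$ satisfies $m\le-m'$ almost everywhere, whence $m(x)\le e^{-x}$. As the means agree, $\tau$ precedes the exponential law in the convex order. Replacing the $\tau_j$ by exponential variables one at a time gives the right bound.

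\section{The divided bond oscillator}
With a single courier, the mean (\ref{main}) comes from rare runs of quick deliveries. The proper counterpart of the return in Ref.~\cite{PS} is therefore $\E\ln W$. Fix $\eta\in(0,\frac12]$. Let $S$ denote the total capital, including parcels in transit, and $I$ the part on hand. The following algorithm ($dbO$) requires no knowledge of the delivery law.
\begin{description}
\item[moment $0$:] {\it The arbitrageur starts with $I=S=1$.}
\item[moment $t\in[0,N)$:] {\it As long as $I\ge\eta S$, he pledges exactly $\eta S$, deposits the loan, and sends the new bond by a separate courier. Each such trip multiplies $S$ by $1+\eta(e^{g(t)}-1)$.}
\end{description}
Throughout this section we put
\[
a(t)=\alpha(t/N),\quad \bar\alpha=\int_0^1\alpha(s)\,ds,\quad
\Phi(t)=\exp\int_t^\infty a,\quad \zeta=e^{g(t)-a(t)\tau}.
\]
Note that $\E\zeta=1$.

\medskip\noindent\emph{The number of trips.}
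Choose $\ell\in(0,1]$ with $\Prob(\tau\le\ell)\le e^{-R}/2$ and fix a time window of length $\ell$. Let $f$ be the fraction of $S$ formed by parcels sent during the window with $\tau>\ell$. They stay in transit until the window ends, so $0\le f\le1$ and $f$ changes only at trips. Its mean change at a trip is
\[
\eta\,\frac{e^g\,\Prob(\tau>\ell)-f(e^g-1)}{1+\eta(e^g-1)}
\ \ge\ \eta\,\frac{1-e^g\,\Prob(\tau\le\ell)}{e^R}\ \ge\ \frac\eta{2e^R}.
\]
Sum this over the first $j$ trips in the window and let $j\to\infty$. The window contains at most $2e^R/\eta$ trips on average. Thus the total number $n$ of trips satisfies
\begin{equation}\label{n}
\E n\le CN/\eta.
\end{equation}

\medskip\noindent\emph{The capital held up in long deliveries.}
Let $Y$ be given by (\ref{xi}), and put $H=a(t)\sum_px_pr_p/S$. Since $a$ is nonincreasing, $\Phi(t+r)\ge\Phi(t)e^{-a(t)r}$. Jensen's inequality yields
\begin{equation}\label{YH}
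Y\ge S\,\Phi(t)\,e^{-H}.
\end{equation}
A trip changes $H$ into $(1-q)H+q\kappa\tau$, where
\[
q=\frac{\eta(e^g-1)}{1+\eta(e^g-1)},\qquad
\kappa=\frac a{1-e^{-g}}=\frac a{1-L(a)}.
\]
By convexity of $L$ we have $\kappa\le\kappa_0:=\alpha(0)/(1-e^{-R})$. Since $q\ge\eta(1-e^{-g})$, it follows that
\begin{equation}\label{q}
\eta a/\kappa_0\le q\le\eta e^R.
\end{equation}
For small $y\ge0$ one has $\E e^{y\tau}\le e^{2y}$. So if $\eta$ is below a constant $\eta_0$, the conditional mean of $e^{2H}$ after a trip is at most
\[
e^{2(1-q)H+4q\kappa_0}\le(1-q)e^{2H}+qe^{4\kappa_0}.
\]
Between trips at least half of $S$ is in transit, so $\frac d{dt}e^{2H}\le-ae^{2H}$. Initially $H=0$, and always $e^{2H}\ge1$. Add up these changes until the $j$-th trip and let $j\to\infty$. With $H_k$ the value just before the $k$-th trip, (\ref{n}) and (\ref{q}) give
\begin{equation}\label{lyap}
\E\Bigl[\sum_kq_ke^{2H_k}+\int_0^Nae^{2H}dt\Bigr]
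\le e^{4\kappa_0}\,\E\sum_kq_k\le CN.
\end{equation}

\medskip\noindent\emph{The return.}
Initially $\ln Y=N\bar\alpha$, and finally $Y=W$. Between trips only the capital on hand loses value. By (\ref{YH}),
\[
\frac d{dt}\ln Y=-\frac{aI\Phi}Y\ge-\eta ae^{2H}.
\]
A trip multiplies $Y$ by $1+w(\xi-1)$, where $w\le\min(1,\eta e^H)$ and $\xi\ge\zeta$.

If $w\le\frac12$, we use $\ln(1+y)\ge y-y^2$ for $y\ge-\frac12$, together with
$\mathrm{Var}\,\zeta\le e^{2R}\,\E(1-e^{-a\tau})^2\le e^{2R}a$.
If $w>\frac12$, we use $\ln(1-w+w\zeta)\ge w\ln\zeta$ and $\E\ln\zeta\ge-a$. In both cases
\[
\E\ln\bigl(1+w(\xi-1)\bigr)\ge-Caw^2\ge-C\eta\,qe^{2H},
\]
where the last step uses (\ref{q}). The jumps of $\ln Y$ lie between $-\alpha(0)\tau$ and $R$, and $\E n<\infty$, so their conditional means may be summed. By (\ref{lyap}),
\begin{equation}\label{ach}
\E\ln W\ge N\bar\alpha-C\eta N\qquad(\eta\le\eta_0).
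\end{equation}

\medskip\noindent\emph{Other strategies.}
Let $\tau$ be nonconstant and take any strategy with $\E n\le K$, where $N\le K\le N^2$. For $0<\delta\le\alpha(\frac12)$, define $Y$ and $\xi$ with the price
\[
\Psi(t)=\Phi(t)\,e^{-\delta(N/2-t)^+}.
\]
This price is nonincreasing, so $Y$ does not increase between trips. Initially $\ln Y=N\bar\alpha-\delta N/2$.

Put $d=\delta+1/N$ and consider a trip at $t<N/2$. Both $\xi$ and $\zeta$ lie in $(0,e^R]$, and $|\ln\xi-\ln\zeta|\le\delta\tau+C\tau^2/N$. Hence $\E|\xi-\zeta|\le Cd$. The variance of $\zeta$ is bounded away from zero, because $a(t)$ stays in the compact interval $[\alpha(\frac12),\alpha(0)]\subset(0,\infty)$. For small $d$ it follows that
\[
\E\xi\le1+Cd,\qquad \E(\xi-1)^2\ge c.
\]
We have $\ln(1+y)\le y-\frac12e^{-2R}y^2$ for $-1<y\le e^R-1$. Whatever fraction $w$ is sent, therefore,
\[
\E\ln\bigl(1+w(\xi-1)\bigr)\le Cdw-cw^2\le Cd^2.
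\]
After the moment $N/2$ we have $e^\varphi\le C\Psi$. Lemma~\ref{l1}(a), applied as in Section 3, bounds the conditional mean of $W$ by $CY(N/2-)$. Jensen's inequality now gives
\[
\E\ln W\le N\bar\alpha-\tfrac12\delta N+CK(\delta+1/N)^2+C.
\]
Take $\delta=c_1N/K$ with a small constant $c_1$. For large $N$ the right side is at most $N\bar\alpha-cN^2/K+C$. If $N$ is bounded or $K>N^2$, this bound already follows from $\E\ln W\le\ln V(0)\le N\bar\alpha+C$. Choosing $\eta=CN/K$ in (\ref{n}) and (\ref{ach}), we arrive at the following result.

\begin{theorem}\label{t2}
Let $\tau$ be nonconstant. Let $\mathfrak R(N,K)$ be the supremum of $\E\ln W$ over all strategies that make at most $K$ trips on average. For all $N$ and all $K\ge CN$,
\[
N\bar\alpha-C\,\frac{N^2}K\ \le\ \mathfrak R(N,K)\ \le\ N\bar\alpha-c\,\frac{N^2}K+C.
\]
The lower bound is achieved by $dbO$.
\end{theorem}

Thus a sufficiently large fixed number of couriers per unit of time already beats the logarithmic return of $sbO$ by an amount proportional to $N$, for large $N$. To come within a constant of $\ln V(0)$, order $N^2$ trips are necessary and sufficient.

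\section{Bagsik oscillator}
For exponential delivery times the constants can be made explicit. Here $a=e^g-1$, and each parcel in transit arrives at rate $1$, given the arrivals observed so far. Run $dbO$ with any $\eta\le\frac12$ and put $Z=S+aI$. Trips do not change $Z$. It starts at $e^R$ and ends at $W$.

The arrival of a parcel $x_p$ adds $ax_p$ to $Z$. The parcels in transit satisfy $x_p\le\eta e^RZ$, and their sum is $Z-(1+a)I$, with $I\le\eta Z$. Since $\ln(1+y)\ge y-y^2/2$ for $y\ge0$, and $a'\le0$, the drift of $\ln Z$ is
\[
\sum_p\ln\Bigl(1+\frac{ax_p}Z\Bigr)+\frac{a'I}Z
\ \ge\ a-\eta\Bigl(a+a^2+\frac{e^R}2a^2-a'\Bigr).
\]
Integration gives
\begin{equation}\label{expl}
\E\ln W\ge\ln V(0)-\eta\Lambda,\qquad
\Lambda=e^R-1+\int_0^N\Bigl(a+\bigl(1+\tfrac12e^R\bigr)a^2\Bigr)dt.
\end{equation}
The ratio $I/S$ starts at $1$, falls by at least $\eta$ at each trip, and rises through arrivals at a mean rate of at most $1$. Hence $\E n\le(N+1)/\eta$.

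For uniform rates,
\[
\frac1N\int_0^Na\,dt=\frac{e^R-1}R-1,\qquad
\frac1N\int_0^Na^2dt=\frac{e^{2R}-1}{2R}-2\,\frac{e^R-1}R+1.
\]
Table 1 evaluates these formulas for $N=12$ and the three values of $R$ used in Ref.~\cite{PS}. The corresponding values of $\Lambda$ are about $3.10$, $13.28$ and $400.4$.

\begin{table}[h]
\centering
\begin{tabular}{lrrr}\hline
$R=$ & $0.3$ & $0.7$ & $1.93$\\ \hline
$sbO$, constant delivery time & 1.950 & 4.550 & 12.545\\
$dbO$, $\eta=10^{-2}$, at least & 2.263 & 5.945 & 22.544\\
$dbO$, $\eta=10^{-3}$, at least & 2.291 & 6.065 & 26.148\\
supremum over all strategies & 2.294 & 6.079 & 26.549\\ \hline
\end{tabular}
\caption{Logarithmic returns $\E\ln W$ for $N=12$. The last three rows refer to exponential delivery times of mean $1$.}
\end{table}

The best example of Ref.~\cite{PS} turns a unit of capital into $2.8\times10^5$ units. With exponential delays the optimum is $3.4\times10^{11}$ units, about $1.2\times10^6$ times more. In geometric mean, $dbO$ gains a factor above $2\times10^4$ with at most $1300$ trips on average, and above $8\times10^5$ with at most $13\,000$. Division is essential: $rbO$ has only $\E\ln W=R+NR/2=13.51$.

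\section{The network oscillator}
We return to the general market of Section 2. Gains may now have either sign, which allows for fees, and need not be monotone. We assume that every place can be reached from every other with positive probability.

Let $Q$ be a closed cube containing the values of $G=(G_e)$. For $\gamma\in Q$ put
\[
M_{ej}(\gamma,a)=e^{\gamma_e}\,\E[e^{-a\tau_e};\ J_e=j].
\]
A \emph{circuit} $\pi$ is a set of places, with one route $\pi(i)$ from each, for which the matrix $(M_{\pi(i)j})$ restricted to the set is irreducible and nonzero. Let $\rho_\pi(\gamma,a)$ be its Perron root. Define
\[
\mu_\pi(\gamma)=\min\{a\ge0:\rho_\pi(\gamma,a)\le1\},\quad
\mu=\max_\pi\mu_\pi,\quad \alpha(s)=\mu(G(s)).
\]
This agrees with (\ref{alpha}) in the setting of Section 3. The function $\mu$ is bounded on $Q$, and we only need $0\le a\le1+\sup\mu$. In that range every nonzero entry satisfies $-C\le\partial_a\ln M_{ej}\le-c$. Hence all the $\mu_\pi$ are Lipschitz. The best circuit can change abruptly, but the prices can be chosen so that they do not.

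\begin{lemma}\label{l2}
There are Lipschitz vector functions $u$ and $u^\pi$ on $Q$, with entries in $[1/C,C]$, such that:

(i) $\sum_jM_{ej}(\gamma,\mu(\gamma))\,u_j\le u_{o(e)}$ for every route $e$;

(ii) if $\mu_\pi(\gamma)>0$, every place $i$ has a route $e$ with $\sum_jM_{ej}(\gamma,\mu_\pi(\gamma))\,u^\pi_j\ge u^\pi_i$.
\end{lemma}

\noindent\emph{Proof.} For (ii), take on the circuit its normalized Perron vector at $(\gamma,\mu_\pi(\gamma))$. This vector depends smoothly on the nonzero entries. For each other place $i$, fix a route $e$ with a possible destination $j$ one step nearer to the circuit, and put $u^\pi_i=M_{ej}u_j^\pi$.

For (i), first let $a>\mu(\gamma)$. Any selection $\sigma$ of one route at each place gives a matrix $M^\sigma$ of spectral radius less than $1$, since its nonzero irreducible blocks are circuits. Fix a place $0$. The system
\[
u_0=1,\qquad u_i=(M^\sigma u)_i\quad(i\ne0)
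\]
has a unique solution, which is nonnegative. Choose $\sigma$ to maximize $\sum_iu_i$.

We apply policy improvement \cite{HM}. Suppose a route $e$ has $\sum_jM_{ej}u_j>u_{o(e)}$, and insert it into $\sigma$ to obtain $\sigma'$. If $o(e)\ne0$, the Neumann series shows that $\sigma'$ gives a larger sum. If $o(e)=0$, then $M^{\sigma'}u\ge u$, so its spectral radius is at least $1$. Both are impossible. Thus (i) holds with $a$ in place of $\mu$. In particular $u_i\ge cu_j$ whenever a route can lead from $i$ to $j$. Connectivity gives $1/C\le u_i\le C$.

For $i\ne0$ the numbers $P_{ij}=M^\sigma_{ij}u_j/u_i$ are transition probabilities, and the nonzero ones are at least $c$. This chain can reach $0$ from every place, since otherwise a principal submatrix of $M^\sigma$ would have eigenvalue $1$. So its mean hitting time of $0$ is at most $C$.

Let $u'$ be constructed for another pair $(\gamma',a')$ at distance $d$, and put $z_i=\ln(u_i'/u_i)$. The inequalities for $u'$ and Jensen's inequality give
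\[
z_i\ge-Cd+\ln\sum_jP_{ij}e^{z_j}\ge-Cd+\sum_jP_{ij}z_j\quad(i\ne0),\qquad z_0=0.
\]
Iterating until the chain hits $0$ yields $z_i\ge-Cd$. By symmetry $|z_i|\le Cd$. We may therefore let $a\downarrow\mu(\gamma)$, and the limit is Lipschitz in $\gamma$. \hfill$\Box$

\medskip
Assume that $G$ has finite total variation, denoted by $\TV$. We shall use the elementary inequality
\begin{equation}\label{tv}
\sum_{m\ge0}\TV(f;[m,m+1+\tau])\le(\tau+2)\,\TV(f;[0,\infty)).
\end{equation}

\medskip\noindent\emph{The upper bound.}
Let $a(t)=\alpha(t/N)$ for $t<N$. For $t\ge N$ put $a(t)=0$ and $g(t)=G(1)$. For a large constant $C_1$ the prices
\[
\Phi_i(t)=C_1u_i(g(t))\exp\Bigl(\int_t^\infty a+C_1\TV(g;[t,\infty))\Bigr)
\]
are nonincreasing and at least $1$. They satisfy the bounds on $\xi_e$ in Lemma~\ref{l1}, and
\[
\xi_e(t)\le e^{g_e(t)}\,\frac{u_{J_e}(g(t))}{u_{o(e)}(g(t))}\exp\Bigl(-\int_t^{t+\tau_e}a\Bigr).
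\]
Lemma~\ref{l2}(i) gives $\E\xi_e(t)\le1+C\,\E[\tau_e\TV(a;[t,t+\tau_e])]$. By (\ref{tv}), Lemma~\ref{l1}(a) applies with $\Sigma\le C$. Hence $\ln V_i(0)\le N\int_0^1\alpha+C$.

\medskip\noindent\emph{The lower bound.}
Choose a timetable $\pi(s)$ of circuits that is piecewise constant with $r$ changes. For $t<N$ now put $a(t)=\mu_{\pi(t/N)}(g(t))$ and $v(t)=u^{\pi(t/N)}(g(t))$. For $t\ge N$ put $a=0$ and $v=(1,\dots,1)$. The algorithm is as follows.
\begin{description}
\item[moment $t$:] {\it If the capital is on hand and $a(t)>0$, the arbitrageur sends it along the route of Lemma~\ref{l2}(ii). If $a(t)=0$, he waits for one unit of time.}
\end{description}
Waiting may be regarded as a route with zero gain. Take $\Phi_i(t)=v_i(t)\exp\int_t^\infty a$. The bounds on $\xi_e$ hold with $\beta$ independent of $r$. For the chosen route, the variable
\[
e^{g_e(t)-a(t)\tau_e}\,v_{J_e}(t)/v_i(t)
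\]
has mean at least $1$. It differs from $\xi_e(t)$ by at most $C(1+\tau_e)\TV((a,v);[t,t+\tau_e])$. The total variation of $(a,v)$ is at most $C(1+r)$. So (\ref{tv}) and Lemma~\ref{l1}(b) give
\begin{equation}\label{low}
\ln V_i(0)\ge N\int_0^1\mu_{\pi(s)}(G(s))\,ds-C(1+r).
\end{equation}

It remains to choose the timetable. Divide $[0,1]$ into $r$ equal intervals and use on each the circuit that is best at its left end. The integral in (\ref{low}) then falls short of $\int\alpha$ by at most $C/r$. The choice $r=\lceil\sqrt N\rceil$ makes the total loss $O(\sqrt N)$.

For smoother rates, note that near each point $\gamma_0\in Q$ we have $\mu_\pi=\max(0,f_\pi)$ with $f_\pi$ real analytic. If $\rho_\pi(\gamma_0,0)<1$, take $f_\pi=0$. Otherwise solve $\rho_\pi(\gamma,f_\pi)=1$ by the implicit function theorem. This is possible because the entries are analytic for $a>-c$, the Perron root is simple, and $\partial_a\rho_\pi<0$. Finitely many such neighbourhoods cover $Q$.

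If $G$ is analytic on $[0,1]$, any two of the functions $f_\pi(G(s))$ locally coincide or meet finitely often. A timetable with finitely many changes then attains $\alpha$, and the loss is $O(1)$.

If $G\in C^k$, take $r$ equal intervals, short enough that each is mapped into one neighbourhood. On each, replace the functions $f_\pi(G(s))$ by Taylor polynomials of degree $k-1$ and follow the largest polynomial. This makes $O(r)$ changes and loses $O(r^{-k})$ in the integral. With $r$ of order $N^{1/(k+1)}$ the total loss is $O(N^{1/(k+1)})$.

\medskip\noindent\emph{Sharpness.}
Take two places, $+$ and $-$, and let all delivery times be $1$. The routes between the places have zero gain. The route from $\pm$ to itself has gain $1\pm h(t)$, where
\[
h(t)=F(t)-F(t+1),\qquad F(t)=\tfrac12\cos\omega t,\qquad\omega=N^{-k/(k+1)}.
\]
Thus $h(t)=\sin(\omega/2)\sin(\omega(t+\frac12))$. As a function of $s=t/N$, it has all derivatives up to order $k$ bounded by $\frac12$. Here $\alpha=1+|h|$, so
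\[
N\int_0^1\alpha=N+\bigl(\tfrac1\pi+o(1)\bigr)N^{1/(k+1)}.
\]
Take the prices $\Phi_\pm(t)=\exp(N+2-t\pm F(t))$, held constant after $N+1$. They are nonincreasing, at least $1$, and give $\xi_e\le1$ on all four routes. By Lemma~\ref{l1}(a), $\ln V_\pm(0)\le N+\frac52$. This completes the proof of the last result.

\begin{theorem}\label{t3}
In every connected network with $G$ of bounded variation, and for every starting place $i$,
\[
N\int_0^1\alpha(s)\,ds-CN^{\nu}\ \le\ \ln V_i(0)\ \le\ N\int_0^1\alpha(s)\,ds+C
\]
with $\nu=\frac12$. One may take $\nu=\frac1{k+1}$ if $G\in C^k$, $k\ge1$, and $\nu=0$ if $G$ is real analytic. In the first two cases the constants are uniform over bounded sets in the corresponding norm, and no smaller exponent holds uniformly for every network.
\end{theorem}

When delivery times and destinations are not random, $\alpha(s)$ is the positive part of the largest ratio $\sum G_e(s)/\sum\tau_e$ over cycles. For example, if each cycle of the uniform $sbO$ carries a logarithmic fee $\epsilon<R$, the best logarithmic return is $N(R-\epsilon)^2/(2R)+O(1)$.

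\section{Concluding remarks}
The interest rates and the mean duration of a cycle do not determine what an oscillator can earn. Quick deliveries are reinvested more often and come to carry most of the capital, so the whole delivery law enters through (\ref{alpha}). The formula of Ref.~\cite{PS} is the lower end of the range (\ref{sand}).

The factor $1.2\times10^6$ belongs to the exponential law, which permits very short deliveries. It also relies on independent delays and, as in Ref.~\cite{PS}, on unlimited credit at fixed rates and a closing warranty. It measures the capacity of the model and is not a claim about what Bagsik actually did.

\end{document}
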